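# The optimal rate of Navier–Stokes energy decay in general domains, and a counterexample to Xie's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathbb R^3$ and in the half-space, Navier–Stokes flows with integrable data decay in $L^2$ at least like $t^{-3/4}$. For general domains the known exponents stop at $1/2$. We show that this barrier is real. In every open set, Leray solutions with such data are $o(t^{-1/2})$. No better rate holds, even for uniformly smooth domains and small, smooth, compactly supported data. The same mechanism disproves Xie's conjecture (1992) that $\|u\|_\infty^2\le \frac1{3\pi}\|\nabla u\|_2\|Au\|_2$ for the Stokes operator $A$ of every three-dimensional domain. On an explicit family of real-analytic solid tori, the best constant is unbounded.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be open. Fields on $\Omega$ are extended by zero. We write $\|\cdot\|_q$ for the $L^q$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^3$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$, and let $P$ be the orthogonal projection onto $H$.

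The Stokes operator $A$ is the self-adjoint operator on $H$ associated with the form $(\nabla u,\nabla v)$ on $V$. Thus $D(A^{1/2})=V$ and $\|A^{1/2}v\|=\|\nabla v\|$. On a bounded smooth domain, $A=-P\Delta$. Put $E_\rho=\mathbf 1_{[0,\rho]}(A)$. Since $A$ is injective, $E_\rho\to0$ strongly as $\rho\downarrow0$.

A *weak solution* of the unforced Navier–Stokes equations, with no-slip boundary condition and datum $a\in H$, is a bounded, weakly continuous map $u:[0,\infty)\to H$ with $u\in L^2_{\rm loc}([0,\infty);V)$ and
$$
(u(T),\varphi)=(a,\varphi)+\int_0^T(u\otimes u-\nabla u,\nabla\varphi)\,dt\qquad(T\ge0,\ \varphi\in V).\tag{1}
$$
It is a *Leray solution* if, for $s=0$ and almost every $s>0$,
$$
\|u(t)\|^2+2\int_s^t\|\nabla u\|^2\le\|u(s)\|^2\qquad\text{for all }t\ge s.\tag{2}
$$
Leray solutions exist for every $a\in H$ when $\partial\Omega$ is uniformly $C^2$ (Farwig–Kozono–Sohr [5]).

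Put $\gamma(q)=\frac32(\frac12-\frac1q)$. For $2\le q\le6$, Sobolev's inequality and the bound $\|\nabla e^{-tA}a\|\le t^{-1/2}\|a\|$ give
$$
\|e^{-tA}a\|_q\le K\,t^{-\gamma(q)}\|a\|\qquad(a\in H,\ t>0)\tag{S$_q$}
$$
in every open set, with an absolute constant $K$.

### 1.2 Two problems and what was known

**Energy decay.** For $a\in H\cap L^1$, the rate $\|u(t)\|=O(t^{-3/4})$ holds in $\mathbb R^3$, by Schonbek's Fourier splitting method [13] as sharpened by Wiegner [15]. It also holds in the half-space (Borchers–Miyakawa [1]). Every exponent below $3/4$ is available in exterior domains [2], and Hishida [8] obtained the corresponding semigroup estimates in aperture domains.

In arbitrary domains, Masuda [12] proved decay without a rate. Borchers and Miyakawa [3] proved algebraic decay up to the threshold exponent $1/2$. In particular, if $\|e^{-tA}a\|=O(t^{-\alpha})$ with $0<\alpha<1/2$, then some weak solution decays at the same rate. To my knowledge, it has remained unknown whether the gap between $1/2$ and $3/4$ is real, even for the linear Stokes flow in uniformly smooth domains.

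**Xie's conjecture.** Xie [16] proved that $\|u\|_\infty^2\le\frac1{2\pi}\|\nabla u\|\,\|\Delta u\|$ for the Dirichlet Laplacian on every open subset of $\mathbb R^3$. Following a suggestion of Heywood, he conjectured [17] the Stokes analogue
$$
\|u\|_\infty^2\le C\,\|\nabla u\|\,\|Au\|\qquad(u\in D(A)),\tag{X}
$$
with $C=1/(3\pi)$ in every domain. See Heywood [7], and Lewicka–Mucha [11, §2], who record the conjecture as open.

Inequality (X), with any absolute constant, would give domain-independent enstrophy estimates for Navier–Stokes. It would also give (S$_\infty$), and hence the linear decay rate $t^{-3/4}$, in every domain. Brown and Shen [4] proved (X) on bounded Lipschitz domains with a constant depending on the domain. The constants in Shen's recent $L^\infty$ resolvent estimates [14] also depend on the domain.

### 1.3 Results

We first prove an endpoint form of the known upper bound. Note that $H\cap L^1\subset H\cap L^{6/5}$.

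**Theorem A.** *Let $\Omega$ be any open set, let $a\in H\cap L^{6/5}$, and put $m=\|a\|+\|a\|_{6/5}$. Every Leray solution satisfies, with an absolute constant $C$,*
$$
\|u(t)\|\le C(m+m^4)\,t^{-1/2},\qquad \int_0^\infty\|u\|_4^2\,dt\le C(m^2+m^4),\qquad \lim_{t\to\infty}t^{1/2}\|u(t)\|=0 .
$$
*In every open set, at least one weak solution satisfies the first bound.*

The main new results are the next two theorems. The first shows that $o(t^{-1/2})$ is exactly the optimal rate.

**Theorem B.**

*(a) There are a connected, uniformly $C^\infty$ domain $\Omega$ and a nonzero linear functional $\ell$ on $\mathcal V$ with the following property. Suppose $f\in\mathcal V$, $\ell(f)\ne0$ and $0<\varepsilon<\varepsilon_0(f)$. Then every Leray solution with datum $\varepsilon f$ satisfies, for some $c>0$,*
$$
\|u(t)\|\ge c\,t^{-1/2}(\log t)^{-2}\qquad\text{for almost every large }t.
$$

*(b) Let $\omega:(0,\infty)\to(0,1]$ be nonincreasing and tend to $0$. Then $\Omega$ and $\ell$ can instead be chosen so that these solutions satisfy*
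$$
\limsup_{t\to\infty}\frac{t^{1/2}\|u(t)\|}{\omega(t)}=\infty .
$$

*Both statements also hold for the Stokes flow $e^{-tA}f$.*

**Theorem C.** *In cylindrical coordinates $(r,\theta,z)$, for $L\ge8$, let*
$$
T_L=\Big\{(r-L)^2+z^2<\big(1+2L^2(1-\cos\theta)\big)^{1/3}\Big\}.
$$
*On this bounded real-analytic domain there is $u_L\in D(A)$ such that, with absolute constants $c,C>0$,*
$$
\|u_L\|_q\ge c\quad(1\le q\le\infty),\qquad \|\nabla u_L\|\le C,\qquad \|Au_L\|\le CL^{-1/6}.
$$
*Hence (X) holds with no domain-independent constant, and Xie's conjecture is false.*

**Corollary D.** *The range $q\le6$ in (S$_q$) is sharp. More precisely, let $6<q\le\infty$.*

1. *In the domain of Theorem B(a), both (S$_q$) and (X) fail, whatever the constant.*
2. *The best constant in (S$_q$) on $T_L$ tends to infinity with $L$.*
3. *There are an open set and a datum $a\in H$ with $e^{-A}a\notin L^q$.*

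### 1.4 Method and credit

The starting point is the scheme that Huang, Wang and Wen [9] use for liquid crystal flows in the half-space. One splits the energy with the spectral projections $E_\rho$, bounds the low frequencies by Duhamel's formula, and feeds each decay rate back into the nonlinear term. The splitting goes back to [13] and [1]. Section 2 runs this scheme without using any geometry.

The resulting bounds are the input for the lower bound. They show that a small disturbance near a narrow neck produces a nonzero total pressure impulse across the neck. We join the two sides of the neck by pipes of radius $w$ and length about $w^4$. Such a pipe has viscous resistance of order one, but relaxation time $w^2$. The impulse therefore stores energy of order $w^{-2}$ in it for a time $w^2$. This is the rate $t^{-1/2}$.

Flux carriers, and the role of $\int g^{-4}$ for a tube of radius $g$, are classical [10]. The field $h$ in §3.3 is an analogue of Heywood's flow through an aperture [6].

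Below, $C$ and $c$ denote positive constants. They are absolute except in §3.4–3.5, where they may depend on the domain and the solution, but not on $k$ or $t$.

## 2. Proof of Theorem A

**Low frequencies.** The range of $A^{1/2}$ is dense in $H$, and $\|\varphi\|_6\le C\|\nabla\varphi\|$. By the Riesz theorem there are $a_1\in H$ and, for almost every $s$, $G(s)\in H$ with
$$
(a_1,A^{1/2}\varphi)=(a,\varphi),\qquad (G(s),A^{1/2}\varphi)=(u(s)\otimes u(s),\nabla\varphi)\qquad(\varphi\in V).
$$
They satisfy $\|a_1\|\le C\|a\|_{6/5}$ and $\|G(s)\|\le\|u(s)\|_4^2$.

Put $N(t)=\int_0^t\|u\|_4^2\,ds$ and $e(t)=\sup_{s\ge t}\|u(s)\|^2$. By (2),
$$
e(t)\le\|a\|^2,\qquad e(t)=\|u(t)\|^2\ \text{ for a.e. }t,\qquad 2\int_t^\infty\|\nabla u\|^2\le e(t).
$$
The inequality $\|v\|_4^2\le C\|v\|^{1/2}\|\nabla v\|^{3/2}$ and Hölder's inequality give
$$
N(t)\le C\|a\|^2t^{1/4},\qquad N(2t)-N(t)\le Ct^{1/4}e(t).\tag{3}
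$$

Testing (1) with elements of $E_\rho H$ gives $(E_\rho u)'+AE_\rho u=A^{1/2}E_\rho G$. All operators here are bounded on $E_\rho H$, so
$$
E_\rho u(t)=A^{1/2}E_\rho\Big(e^{-tA}a_1+\int_0^te^{-(t-s)A}G(s)\,ds\Big).
$$
Consequently
$$
\|E_\rho u(t)\|\le\rho^{1/2}\Big(\|E_\rho a_1\|+\int_0^t\|E_\rho G\|\,ds\Big)\le\rho^{1/2}\big(Cm+N(t)\big).\tag{4}
$$
Pairing the same formula with $\varphi\in V$ and letting $\rho\to\infty$ gives
$$
|(u(t),\varphi)|\le\big(Cm+N(t)\big)\|\nabla\varphi\|.\tag{5}
$$

**Spectral splitting.** The spectral theorem gives $\rho\|v\|^2\le\|\nabla v\|^2+\rho\|E_\rho v\|^2$ for $v\in V$. Take $v=u(s)$ and $\rho=4/t$, and integrate over $t\le s\le2t$. This yields
$$
e(2t)\le\tfrac18e(t)+b(t),\qquad b(t):=\sup_{t\le s\le 2t}\|E_{4/t}u(s)\|^2 .
$$
For $0<\beta\le1$, the function $Y(t)=t^\beta e(t)$ is bounded on bounded intervals and satisfies $Y(2t)\le\frac14Y(t)+2t^\beta b(t)$. Hence, whenever $t^\beta b(t)$ is bounded,
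$$
\sup_{t>0}t^\beta e(t)\le\tfrac83\sup_{t>0}t^\beta b(t),\qquad \limsup_{t\to\infty}t^\beta e(t)\le\tfrac83\limsup_{t\to\infty}t^\beta b(t).\tag{6}
$$

**Iteration.** We apply (6) three times.

First, (3) and (4) give $t^{1/2}b(t)\le C(m^2+m^4)$ for $t\ge1$. The same bound holds for $t\le1$, because $b\le m^2$. So $e(t)\le C(m^2+m^4)t^{-1/2}$. Summing (3) over dyadic intervals gives
$$
N(\infty)\le C(m^2+m^4).
$$

Second, (4) now gives $t\,b(t)\le C(m+m^4)^2$. So $t\,e(t)\le C(m+m^4)^2$.

Third, $G\in L^1(0,\infty;H)$. By dominated convergence, $\|E_\rho a_1\|+\int_0^\infty\|E_\rho G\|\,ds\to0$ as $\rho\downarrow0$. Thus $t\,b(t)\to0$ by (4), and $t\,e(t)\to0$ by (6).

**Existence.** Write $G[v]$ for the vector defined above with $v$ in place of $u(s)$. Consider the ordinary differential equation in $E_nH$
$$
u_n'+Au_n=A^{1/2}E_nG[u_n],\qquad u_n(0)=E_na.
$$
Its solution satisfies the energy equality and is therefore global. The argument above applies with $E_na_1$ and $E_nG[u_n]$ in place of $a_1$ and $G$. It gives $\|u_n(t)\|\le C(m+m^4)t^{-1/2}$, uniformly in $n$.

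By Hopf's standard compactness argument, a subsequence converges weakly in $H$ at every time, weakly in $L^2_{\rm loc}([0,\infty);V)$, and strongly in $L^2$ on bounded subsets of space-time. Since $E_n\varphi\to\varphi$ in $V$, the limit is a weak solution. It inherits the bound. ∎

## 3. Proof of Theorem B

### 3.1 The domain

Write $x=(x',s)\in\mathbb R^2\times\mathbb R$. Fix a sequence with $w_1\ge16$ and $w_{k+1}\ge2w_k$, and set
$$
d_k=kw_k^2,\qquad L_k=d_k^2=k^2w_k^4,\qquad g_0(s)=(1+s^2)^{1/4}.
$$
With $e_1=(1,0)$, define
$$
\Omega^-=\{|x'|<g_0(s)\}\ \cup\ \bigcup_{k\ge1}\{|x'-d_ke_1|<w_k\}.
$$
This connected set consists of two paraboloidal reservoirs, joined by a neck at the origin and by infinitely many vertical pipes. Let $\Omega$ be any domain with
$$
\Omega^-\subset\Omega\subset\{x:\operatorname{dist}(x,\Omega^-)<1\}.\tag{7}
$$

We can take $\Omega$ uniformly $C^\infty$, as follows. In a cubic grid of mesh $1/10$, take the union of all cubes within distance $1/10$ of $\Omega^-$. Convolve its indicator function with a mollifier supported in the ball of radius $1/10$, and call the result $\zeta$. By Sard's theorem, $\zeta$ has a regular value $\lambda\in(0,1)$. Let $\Omega$ be the component of $\{\zeta>\lambda\}$ containing $\Omega^-$. It satisfies (7). Up to translation, $\zeta$ has only finitely many restrictions to unit neighbourhoods of grid cubes. Hence $\partial\Omega$ is uniformly smooth. In particular, Leray solutions exist in $\Omega$ by [5].

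Let $X=\{v\in L^6(\mathbb R^3)^3:\nabla v\in L^2\}$, a Hilbert space with norm $\|\nabla v\|$. Let $\widehat V$ be the closure of $\mathcal V$ in $X$. Then $V\subset\widehat V$.

### 3.2 Flux carriers

**Lemma 1.** *There are smooth divergence-free fields $W_0,W_1,\ldots\in X$, supported in $\Omega^-$, each with flux $1$ through the plane $\{s=0\}$. For $k\ge1$ they satisfy $W_0-W_k\in\mathcal V$ and*
$$
\|W_k\|_\infty\le Cw_k^{-2},\qquad\|\nabla W_k\|_\infty\le Cw_k^{-3},\qquad\|\Delta W_k\|\le C\frac{k}{w_k},\qquad\|W_0-W_k\|\le Ckw_k .
$$

*Proof.* Fix $\eta\in C_c^\infty(\{\xi\in\mathbb R^2:|\xi|<1\})$ with $\int\eta=1$. Given a smooth centre $p:\mathbb R\to\mathbb R^2$ and a smooth radius $g:\mathbb R\to[1,\infty)$, put
$$
W(x',s)=g^{-2}\eta(\xi)\,\big(p'+g'\xi,\ 1\big),\qquad \xi=\frac{x'-p(s)}{g(s)} .
$$
The horizontal divergence of $W$ is $g^{-3}\big(\nabla\eta\cdot(p'+g'\xi)+2g'\eta\big)$, and this equals $-\partial_s(g^{-2}\eta(\xi))$. So $\operatorname{div}W=0$. The flux through each horizontal plane is $1$.

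Suppose that
$$
|p^{(j)}|+|g^{(j)}|\le Cg^{1-j}\qquad(j=1,2,3).\tag{8}
$$
Then differentiation gives, for $j=0,1,2$,
$$
|\nabla^jW|\le Cg^{-2-j},\qquad\int_{\mathbb R^2}|\nabla^jW|^2dx'\le Cg^{-2-2j}.\tag{9}
$$

Let $W_0$ correspond to $(p,g)=(0,g_0)$. Condition (8) holds because $|g_0^{(j)}|\le Cg_0^{1-2j}$. Since $\int g_0^{-4}ds<\infty$, we have $W_0\in X$.

For $k\ge1$, abbreviate $w=w_k$, $d=d_k$, $L=L_k$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-4,4]$ and vanishes outside $[-5,5]$. Let $W_k$ correspond to
$$
(p,g)=\chi(s/L)\,(de_1,w)+\big(1-\chi(s/L)\big)\,(0,g_0).
$$
For $|s|\le4L$, the disc with centre $p$ and radius $g$ is the cross-section of the $k$-th pipe. For $|s|\ge4L$ we have $d+w\le2d\le g_0$, and so $|p|+g\le g_0$. Thus $W_k$ is supported in $\Omega^-$. It agrees with $W_0$ for $|s|\ge5L$, so $W_0-W_k\in\mathcal V$.

For $4L\le|s|\le5L$ we have $g\le3d$ and $|p^{(j)}|+|g^{(j)}|\le CdL^{-j}=Cd^{1-2j}$. So (8) holds on all of $\mathbb R$, uniformly in $k$. Also $g\ge w$ everywhere. Now (9) gives the two sup bounds, together with
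$$
\|\Delta W_k\|^2\le CLw^{-6}+C\int_{5L}^\infty s^{-3}ds\le Ck^2w^{-2},
$$
$$
\|W_0-W_k\|^2\le C\int_{-5L}^{5L}(g_0^{-2}+w^{-2})\,ds\le C(\log L+Lw^{-2})\le Ck^2w^2.\qquad∎
$$

### 3.3 The functional $\ell$

Decompose $W_0=h+Z$ in $X$, with $Z\in\widehat V$ and $h\perp\widehat V$. Define $\ell(f)=(f,h)$ for $f\in\mathcal V$.

**Lemma 2.** *The functional $\ell$ is not identically zero.*

*Proof.* We first show that $h\ne0$. Put $D_0=\{|x'|<4\}$ and $I_0=(-\frac12,\frac12)$. For $k\ge1$ put
$$
D_k=\{|x'-d_ke_1|<2w_k\},\qquad I_k=(-L_k/2,\,L_k/2).
$$
By (7), $\Omega$ lies in the union of $\{|x'|<g_0(s)+2\}$ and the cylinders $\{|x'-d_ke_1|<w_k+1\}$. We have $d_k\ge256$, $2w_k\le d_k/8$ and $d_{k+1}\ge4d_k$. For $k\ge1$ and $s\in I_k$,
$$
g_0(s)+2\le d_k/\sqrt2+3<d_k-2w_k,
$$
while $g_0+2<4$ on $I_0$. It follows that:

- the discs $D_k$, $k\ge0$, have disjoint closures;
- they cover the section of $\Omega$ at $s=0$;
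- the lateral surfaces $\partial D_k\times I_k$ do not meet $\Omega$.

Let $\varphi\in\mathcal V$ and $v=W_0-\varphi$. The flux $\Phi_k=\int_{D_k}v_3(x',s)\,dx'$ does not depend on $s\in I_k$. A compactly supported divergence-free field has zero flux through a plane, so $\sum_{k\ge0}\Phi_k=1$.

For $k\ge1$, the Cauchy–Schwarz and Poincaré inequalities on $D_k$ give
$$
\Phi_k^2\le Cw_k^4\int_{D_k}|\nabla v(x',s)|^2dx'\qquad(s\in I_k).
$$
Average over $I_k$, use $w_k^4/L_k=k^{-2}$, and treat $k=0$ in the same way. We get
$$
|\Phi_k|\le\frac{C}{k+1}\,\|\nabla v\|_{L^2(D_k\times I_k)}\qquad(k\ge0).
$$
Summing over $k$ and applying Cauchy–Schwarz yields $1\le C\|\nabla(W_0-\varphi)\|$. Hence $W_0\notin\widehat V$, that is, $h\ne0$.

Now suppose $\ell=0$. Taking $f=\operatorname{curl}\psi$ with $\psi\in C_c^\infty(\Omega)^3$ shows that $\operatorname{curl}h=0$ in $\Omega$. Outside $\Omega$ we have $h=0$ almost everywhere, and therefore $\nabla h=0$ almost everywhere. Also $\operatorname{div}h=0$ on $\mathbb R^3$. So
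$$
\|\nabla h\|^2=\|\operatorname{curl}h\|^2+\|\operatorname{div}h\|^2=0,
$$
a contradiction. ∎

### 3.4 The pressure impulse

Fix $f\in\mathcal V$ with $\ell(f)\ne0$. Let $u$ be a Leray solution with datum $a=\varepsilon f$, where $0<\varepsilon\le1$.

**Proposition 3.** *If $\varepsilon<\varepsilon_0(f)$, there is $c>0$ such that, for all large $k$,*
$$
\int_0^{w_k^2}\|u(t)\|\,dt\ge c\,\frac{w_k}{k}.\tag{10}
$$

*Proof.* For $T>0$, define a bounded linear functional on $X$ by
$$
\Lambda_T(v)=(a,v)+\int_0^T(u\otimes u-\nabla u,\nabla v)\,dt.
$$
By (1), $\Lambda_T(\varphi)=(u(T),\varphi)$ for $\varphi\in\mathcal V$. We estimate $\Lambda_T(W_0)$ from below and from above.

*From below.* By (5) and Theorem A, the restrictions of $\Lambda_T$ to $\widehat V$ are bounded uniformly in $T$. They tend to zero on the dense subspace $\mathcal V$, because $\|u(T)\|\to0$. Hence $\Lambda_T(Z)\to0$ as $T\to\infty$.

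For almost every $t$ we have $u(t)\in\widehat V$, so $(\nabla u(t),\nabla h)=0$. By Theorem A,
$$
|\Lambda_T(h)-\varepsilon\ell(f)|\le\|\nabla h\|\int_0^\infty\|u\|_4^2\,dt\le C_f\,\varepsilon^2,
$$
where $C_f$ depends only on $f$ and $\Omega$. Choose $\varepsilon_0\le1$ with $C_f\varepsilon_0\le|\ell(f)|/4$. Since $W_0=h+Z$,
$$
|\Lambda_T(W_0)|\ge\tfrac12\varepsilon|\ell(f)|\qquad\text{for all large }T.\tag{11}
$$

*From above.* Since $W_0-W_k\in\mathcal V$,
$$
\Lambda_T(W_0)=(u(T),W_0-W_k)+\Lambda_T(W_k).
$$
For $v\in V$ we have $(\nabla v,\nabla W_k)=-(v,\Delta W_k)$, by density of $\mathcal V$. Lemma 1 therefore gives
$$
|\Lambda_T(W_0)|\le Ckw_k\|u(T)\|+\frac{C\|a\|_1}{w_k^2}+\frac{CT\|a\|^2}{w_k^3}+\frac{Ck}{w_k}\int_0^T\|u\|\,dt .
$$
Take $T=w_k^2$. The second and third terms tend to zero as $k\to\infty$. By (2), $T\|u(T)\|\le\int_0^T\|u\|\,dt$, so the first term is bounded by a constant multiple of the last. Comparison with (11) proves (10). ∎

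### 3.5 Choice of the radii

**Part (a).** Take $w_k=2^{k+3}$. By Theorem A, $\|u(s)\|\le Bs^{-1/2}$ for some $B>0$. Given a large $t$, let $k$ be the least index with $cw_k/k\ge4Bt^{1/2}$, where $c$ is the constant in (10).

By minimality, $cw_k/k\le8Bt^{1/2}$. Hence $k\le C\log t$ and $w_k^2\le Ct(\log t)^2$. Also $k\to\infty$ as $t\to\infty$. So for large $t$, (10) applies and $w_k^2\ge t$. Splitting the integral in (10) at $t$ gives
$$
4Bt^{1/2}\le2Bt^{1/2}+w_k^2\,e(t)^{1/2}.
$$
Thus $e(t)^{1/2}\ge c'\,t^{-1/2}(\log t)^{-2}$. Since $e(t)^{1/2}=\|u(t)\|$ for almost every $t$, this proves (a).

**Part (b).** The function
$$
\bar\omega(w)=\frac1w\Big(1+\int_0^{w^2}\omega(t)\,t^{-1/2}dt\Big)
$$
tends to zero as $w\to\infty$. Choose the $w_k$ to grow so fast that $\bar\omega(w_k)\le k^{-2}$. Suppose that $\|u(t)\|\le C\omega(t)t^{-1/2}$ for all large $t$. Then $\int_0^{w_k^2}\|u\|\,dt\le Cw_k/k^2$, which contradicts (10).

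For the Stokes flow, delete the term $u\otimes u$ throughout Sections 2 and 3. ∎

*Remark.* A Navier–Stokes flow together with a constant director solves the liquid crystal system of [9]. So the half-space rate $t^{-3/4}$ proved there does not extend to all uniformly smooth domains.

## 4. Xie's conjecture

Theorem C uses one neck and one pipe, closed into a loop. Its proof is independent of Sections 2 and 3.

### Proof of Theorem C

**Geometry.** Use the coordinates $y=(r-L,z)\in\mathbb R^2$ and $s=L\theta\in[-\pi L,\pi L]$. Then $dx=(r/L)\,dy\,ds$ and
$$
T_L=\{|y|<g(s)\},\qquad g=(1+\delta^2)^{1/6},\qquad \delta(s)=2L\sin\frac{s}{2L}.
$$
The function $g$ is analytic and $2\pi L$-periodic. We have $\frac2\pi|s|\le|\delta|\le|s|$ and $|\delta'|,|\delta''|\le1$. Hence
$$
c(1+|s|)^{1/3}\le g\le C(1+|s|)^{1/3},\qquad|g'|\le C,\qquad|g''|\le C/g .
$$
For $L\ge8$ we also have $g\le L/2$. So $L/2\le r\le3L/2$ on $T_L$.

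**A small force that measures flux.** Let $F=e_\theta/(2\pi r)$ on $T_L$. Then
$$
\|F\|^2\le CL^{-2}\int_{-\pi L}^{\pi L}g^2\,ds\le CL^{-1/3}.\tag{12}
$$
For $\varphi\in\mathcal V$, the flux $\Phi(\varphi)=\int\varphi_\theta(y,s)\,dy$ is independent of $s$. Therefore
$$
(F,\varphi)=\frac1{2\pi L}\int_{-\pi L}^{\pi L}\!\int\varphi_\theta\,dy\,ds=\Phi(\varphi)=\frac12\int_{-1}^1\!\int\varphi_\theta\,dy\,ds .
$$
Let $R=T_L\cap\{|s|<1\}$ be the neck. Its volume is at most $C$. The last identity and the density of $\mathcal V$ in $V$ give
$$
|(F,\varphi)|\le\|\varphi\|_{L^1(R)}\le C\|\varphi\|_q\qquad(\varphi\in V,\ 1\le q\le\infty).\tag{13}
$$

**A unit flux with bounded dissipation.** With $\eta$ as in Lemma 1 and $\xi=y/g(s)$, define a field $v$ by
$$
v_\theta=g^{-2}\eta(\xi),\qquad(v_r,v_z)=\frac Lr\,g'g^{-2}\,\xi\,\eta(\xi).
$$
In these coordinates,
$$
r\operatorname{div}v=\operatorname{div}_y\big(r(v_r,v_z)\big)+L\,\partial_sv_\theta .
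$$
The first term on the right equals $Lg'g^{-3}(2\eta+\xi\cdot\nabla\eta)$, and the second is its negative. So $v\in\mathcal V$, and $\Phi(v)=1$.

The components of $v$ are $O(g^{-2})$, and their derivatives in $y$ and $s$ are $O(g^{-3})$. The gradients of the frame vectors $e_r,e_\theta$ have size $1/r\le1/g$. Thus $|\nabla v|\le Cg^{-3}$, and
$$
\|\nabla v\|^2\le C\int_{-\pi L}^{\pi L}g^{-4}ds\le C\int_{\mathbb R}(1+|s|)^{-4/3}ds\le C.\tag{14}
$$

**The counterexample.** Since $T_L$ is bounded, $A$ is invertible. Put $u_L=A^{-1}PF$, so that
$$
(\nabla u_L,\nabla\varphi)=(F,\varphi)\qquad(\varphi\in V).
$$
By (12), $\|Au_L\|\le CL^{-1/6}$.

Taking $\varphi=v$ and using (14) gives $1\le C\|\nabla u_L\|$. Taking $\varphi=u_L$ and using (13) gives
$$
\|\nabla u_L\|^2\le C\|u_L\|_q\qquad(1\le q\le\infty).
$$
Together these show $\|u_L\|_q\ge c$. The case $q=6$ and Sobolev's inequality show $\|\nabla u_L\|\le C$. In particular,
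$$
\frac{\|u_L\|_\infty^2}{\|\nabla u_L\|\,\|Au_L\|}\ge cL^{1/6}\longrightarrow\infty.\qquad∎
$$

### Proof of Corollary D

Let $q>6$, so that $\gamma=\gamma(q)\in(\frac12,\frac34]$.

1. By duality, (S$_q$) implies $\|e^{-tA}f\|\le Kt^{-\gamma}\|f\|_{q'}$ for $f\in\mathcal V$. This contradicts Theorem B(a). Inequality (X), applied to $e^{-tA}a$, implies (S$_\infty$), so it fails as well.

2. Suppose (S$_q$) holds with constant $K$. For nonzero $u\in D(A)$ we have $u=\int_0^\infty Ae^{-tA}u\,dt$, and
$$
\|Ae^{-tA}u\|_q\le K(t/2)^{-\gamma}\|Ae^{-tA/2}u\|\le CKt^{-\gamma}\min\big\{\|Au\|,\ t^{-1/2}\|\nabla u\|\big\}.
$$
Splitting the integral at $t=\|\nabla u\|^2/\|Au\|^2$ gives
$$
\|u\|_q\le C_qK\,\|\nabla u\|^{2-2\gamma}\|Au\|^{2\gamma-1}.
$$
For $u=u_L$ this forces $K\ge c_qL^{(2\gamma-1)/6}$.

3. The quantity $t^\gamma\|e^{-tA}\|_{H\to L^q}$ is invariant under $(\Omega,t)\mapsto(\lambda\Omega,\lambda^2t)$. By part 2, for each $n$ there is a dilate of some $T_L$ on which $\|e^{-A}\|_{H\to L^q}\ge n$. Let $\Omega$ be a disjoint union of translates of these tori. Its Stokes operator is the direct sum of theirs, so $e^{-A}$ is not bounded from $H$ to $L^q$. By the closed graph theorem, $e^{-A}H\not\subset L^q$. ∎
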